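\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\home}{\mathsf{home}}
\newcommand{\chld}{\mathsf{Chld}}
\newcommand{\reps}{\mathsf{Reps}}
\newcommand{\fbm}{\cF\textrm{-BM}}

\begin{document}
\title{Capacitated Matroid and Knapsack Center with Outliers}
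\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider center problems with three requirements at once. The open centers must form a member of a given down-closed family $\cF$, no center may serve more than $L$ points, and at least $m$ points must be served. The goal is to minimize the largest service distance.

We show that this problem has a $25$-approximation whenever a certain bipartite matching problem over $\cF$ can be solved in polynomial time. This gives the first constant-factor approximations for knapsack center and matroid center with uniform hard capacities and outliers. No constraint is violated. The algorithms are deterministic and solve no linear program. For matroids, uniformity cannot be dropped: with capacities $1$ and $2$, no finite ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In the $k$-center problem one opens $k$ points of a metric space as centers, so that the point farthest from the centers is as close as possible. Its approximation threshold is $2$~\cite{Gon85,HS85,HN79}. It becomes $3$ in the \emph{supplier} version, where the candidate centers (facilities) are listed separately from the points to be served (clients)~\cite{HS86}. Three refinements of the model have been studied at length.

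The first restricts which sets of centers may be opened. In \emph{knapsack center}, centers have costs and there is a budget. In \emph{matroid center}, the centers must be independent in a matroid; partition matroids express the group quotas of fair $k$-center~\cite{KAM19}. Both problems have $3$-approximations~\cite{HS86,CLLW16}.

The second allows \emph{outliers}: only $m$ of the clients have to be served~\cite{CKMN01}. Such problems are called \emph{robust}. Robust $k$-center has a $2$-approximation~\cite{CGK16,HPST17}. Harris et al.~\cite{HPST17} gave a $3$-approximation for robust matroid center. Chakrabarty and Negahbani~\cite{CN18} gave one for robust knapsack center, and more generally for every down-closed family over which one can optimize under a partition constraint.

The third gives each center a \emph{capacity}. When all capacities are equal, Bar-Ilan, Kortsarz and Peleg~\cite{BKP93} obtained ratio $10$, and Khuller and Sussmann~\cite{KS00} obtained $6$. For arbitrary capacities, the first constant is due to Cygan, Hajiaghayi and Khuller~\cite{CHK12}, and An et al.~\cite{ABC15} lowered it to $9$.

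Capacities have been combined with the other two refinements only one at a time. An et al.~\cite{ABC15} give a $9$-approximation for knapsack center with uniform capacities and no outliers. Cygan and Kociumaka~\cite{CK14} give a $25$-approximation for capacitated $k$-center with outliers, and a $23$-approximation if the capacities are uniform; see also~\cite{DHHL17}. Their analysis moves centers of an optimal solution to other places. A cardinality constraint permits this, but a budget or a matroid does not. We know of no earlier constant-factor approximation for knapsack center with both capacities and outliers. For matroid center with capacities, we know of none even without outliers.

\paragraph*{Our Contributions}
We treat all three refinements together, for a uniform capacity $L$ and an arbitrary down-closed family $\cF$ of facility sets. The family enters through a single subproblem, which involves neither distances nor capacities. We are given a bipartite graph between the facilities and a set of \emph{bundles} with small integer values. We must find a matching of maximum value whose facilities form a member of $\cF$. We call this the \emph{$\cF$-bundle matching} problem, or $\fbm$. The formal version of the following statement is Theorem~\ref{thm:main}.

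\begin{informal}
If $\fbm$ can be solved in polynomial time, then the $\cF$-supplier problem with uniform hard capacities and outliers has a polynomial time $25$-approximation.
\end{informal}

The reduction only creates instances of a special form, which matters for knapsack constraints. It has the following consequences, collected in Table~\ref{tbl}.
\begin{itemize}
\item For a knapsack constraint with arbitrary costs, minimum cost flows and a dynamic program solve these instances. This gives a $25$-approximation for robust capacitated knapsack center (Theorem~\ref{thm:knap}).
\item For a matroid, $\fbm$ is a weighted matroid intersection problem. This gives a $25$-approximation for robust capacitated matroid center (Theorem~\ref{thm:mat}).
\item For a constant number of knapsacks with polynomially bounded costs, $\fbm$ reduces to exact matching. This gives a randomized $25$-approximation (Theorem~\ref{thm:multi}).
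\item For a matroid together with a knapsack, we get ratio $25$ when there are no outliers (Theorem~\ref{thm:both}). With outliers, we get ratio $25$ while serving $(1-\eps)m$ clients (Theorem~\ref{thm:bothout}).
\end{itemize}

\noindent
{\bf Remark 1: Unequal Capacities.}
The reduction cannot extend to unequal capacities unless $\mathrm{P}=\mathrm{NP}$. With a partition matroid, no outliers and capacities in $\{1,2\}$, it is NP-hard to decide whether the optimum is zero (Theorem~\ref{thm:hard}).

\smallskip
\noindent
{\bf Remark 2: The Constant.}
We do not claim that $25$ is tight. The best lower bound we know is the factor $3$ of the uncapacitated supplier problem~\cite{HS86}. In the cases covered by earlier work, the earlier constants are smaller than ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
{\bf Family $\cF$} & {\bf No outliers} & {\bf With outliers}\\
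\hline
Cardinality & $6$~\cite{KS00} & $23$~\cite{CK14}\\
Knapsack & $9$~\cite{ABC15} & {\bf 25} (Thm.~\ref{thm:knap})\\
Matroid & {\bf 25} (Thm.~\ref{thm:mat}) & {\bf 25} (Thm.~\ref{thm:mat})\\
Several knapsacks, small costs & {\bf 25}, randomized (Thm.~\ref{thm:multi}) & {\bf 25}, randomized (Thm.~\ref{thm:multi})\\
Matroid and knapsack & {\bf 25} (Thm.~\ref{thm:both}) & {\bf 25}, serves $(1-\eps)m$ (Thm.~\ref{thm:bothout})\\
\hline
\end{tabular}
\caption{Ratios for uniform hard capacities. Bold entries are proved here and hold for the supplier version. The other entries are quoted for the center version.}
\label{tbl}
\end{table}

\paragraph*{Our Technique}
Suppose we could split the clients into bundles of small diameter and size exactly $L$, without knowing the optimal solution. Join each optimal facility to the bundles in which it serves a client. Every vertex of this bipartite graph accounts for at most $L$ served clients. By K\H{o}nig's theorem, the graph has a matching of size at least $m/L$. So $m$ clients can be served by giving each facility one whole bundle. The facilities stay where they are, and the constraint $\cF$ is unaffected.

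Two things stand in the way. The first is divisibility. Where clients are dense, we build bundles by passing remainders up a tree, as Khuller and Sussmann~\cite{KS00} do. Each tree ends with one short bundle, and the count above could lose almost $L$ clients per tree. We prove that it loses none (Lemma~\ref{lem:pool}). The reason is that just above any set of bundles violating Hall's condition there are further clients whom only the same facilities can serve. They make up for the short bundle.

The second is that sparse regions have no bundles of size $L$. There we use the filtering step of~\cite{CGK16,HPST17}: clients are scanned in order of a score, and each one picked represents its neighbors. A facility that serves a sparse representative has room for every client near it. This lets us join the two kinds of region with no loss at the boundary.

It remains to find good scores. Here we use the round-or-cut argument of Chakrabarty and Negahbani~\cite{CN18}: when the matching is too small, the sizes of the represented sets give an inequality that every optimal solution satisfies. They pass this inequality to the ellipsoid method. Its margin is large enough for perceptron updates~\cite{Nov62}, so we use those instead.

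\section{Preliminaries}\label{sec:prelims}

We state everything for the supplier version. The center version is the case in which every point is both a facility and a client. Distinct points may be at distance zero. A family $\cF$ is \emph{down-closed} if it contains all subsets of its members.

\begin{definition}[Robust Capacitated $\cF$-Supplier Problem]
An instance $\cI=(F,C,d,L,m,\cF)$ consists of facilities $F$, clients $C$, a metric $d$ on $F\cup C$, positive integers $L$ and $m$, and a down-closed family $\cF\subseteq 2^F$. A \emph{service plan} is a triple $(S,T,\sigma)$, where $S\in\cF$, $T\subseteq C$, and $\sigma:T\to S$ sends at most $L$ clients to each facility. Its \emph{radius} is $\max_{u\in T}d(u,\sigma(u))$. The goal is to find a service plan with $|T|\ge m$ of minimum radius $\opt(\cI)$.
\end{definition}

We write $n=|C|$ and assume that some plan serves $m$ clients. Capacities are \emph{hard}: a facility is opened at most once.

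\begin{definition}[$\fbm$ Problem]
An instance $\cJ=(F,\cF,\cB,E,\val)$ consists of a bipartite graph with sides $F$ and $\cB$ and edge set $E$, a down-closed family $\cF\subseteq 2^F$, and values $\val:\cB\to\mathbb{Z}_{>0}$. The elements of $\cB$ are called \emph{bundles}. A matching is \emph{feasible} if the set of facilities it covers is in $\cF$. Its value is the total value of the bundles it covers. The goal is to find a feasible matching of maximum value $\opt(\cJ)$.

The instance is \emph{flat} if, in each connected component of the graph, all bundles except at most one have the same value.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cI=(F,C,d,L,m,\cF)$ be an instance of the robust capacitated $\cF$-supplier problem. Let $\cA$ be an algorithm that solves flat $\fbm$ instances over $(F,\cF)$ whose values sum to $n$. Then a service plan with $|T|\ge m$ and radius at most $25\,\opt(\cI)$ can be found with $O(|F|\,n^4)$ calls to $\cA$ and polynomial additional time.
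\end{theorem}

We prove this in Section~\ref{sec:main}. First we show that the capacities have to be equal. The construction adapts a reduction of Lenstra, Shmoys and Tardos~\cite{LST90}.

\begin{theorem}\label{thm:hard}
Suppose that each facility has its own capacity in $\{1,2\}$, that $\cF$ is a partition matroid, and that $m=n$. Then it is NP-hard to decide whether the optimal radius is $0$ or $1$.
\end{theorem}

\begin{proof}
Take an instance of three-dimensional matching, with disjoint sets $X,Y,Z$ of size $q$ and $t$ triples. We may assume that each element $e$ lies in $\deg(e)\ge1$ triples. For each triple $(x,y,z)$ create a site with two clients and three facilities. The facilities are labeled $x,y,z$ and have capacities $2,1,1$, respectively. Distances are $0$ within a site and $1$ between sites. The matroid allows $\deg(x)-1$ facilities with label $x\in X$, and one facility with each label in $Y\cup Z$. A basis has total capacity $2(t-q)+2q=n$, so radius $1$ is always achievable.

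Given a perfect matching, open the two small facilities at its triples and the large facility at all other triples. This achieves radius $0$. Conversely, suppose radius $0$ is achieved. For each $x\in X$, the large facility is closed at some triple containing $x$. Both small facilities must be open there. These $q$ triples therefore have distinct elements of $Y$ and of $Z$, and they form a perfect matching.
\end{proof}

For a point $u$, let $B_C(u,r)$ and $B_F(u,r)$ be the sets of clients and of facilities within distance $r$ of $u$. For a set $H$, let $d(u,H)=\min_{h\in H}d(u,h)$, with $d(u,\emptyset)=\infty$.

We use two standard facts about a bipartite graph with sides $S$ and $\cB$ (see~\cite{Sch03}). Its maximum matching size equals its minimum vertex cover size (K\H{o}nig's theorem). This number also equals $\min_{\cD\subseteq\cB}\,(|\cB|-|\cD|+|N(\cD)|)$, where $N(\cD)\subseteq S$ is the set of neighbors of $\cD$ (the deficiency form of Hall's theorem).

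\section{Algorithm and Analysis: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The value $\opt(\cI)$ is one of at most $|F|\,n$ distances between a facility and a client. We try each of them as a guess $\tau$, in increasing order. If $\tau>0$, we divide all distances by $\tau$. If $\tau=0$, we replace all nonzero distances by $26$. In both cases it suffices to solve the following task: assuming that some plan of radius at most $1$ serves $m$ clients, find a plan of radius at most $25$ that serves $m$ clients.

Section~\ref{sec:red} builds an $\fbm$ instance from a score vector $z\in\R^C$. Section~\ref{sec:lb} bounds its optimum from below. Section~\ref{sec:cut} finds scores for which this optimum is at least $m$.

\subsection{Reduction to Bundle Matching}\label{sec:red}

Call a client $u$ \emph{dense} if $|B_C(u,2)|\ge L$. Algorithm~\ref{alg:hubs} picks a set $H$ of dense clients, called \emph{hubs}, and arranges them in a rooted forest. This step does not depend on the scores.

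\begin{algorithm}[ht]
\caption{The hub forest}\label{alg:hubs}
\begin{algorithmic}[1]
\State $H\gets\emptyset$
\While{some dense client $u$ has $d(u,H)>4$}
  \State among these clients, choose $u$ with the smallest $d(u,H)$
  \State {\bf if} $d(u,H)\le 10$, make $u$ a child of a nearest hub; {\bf otherwise} make $u$ a root
  \State $H\gets H\cup\{u\}$
\EndWhile
\end{algorithmic}
\end{algorithm}

For a hub $h$, write $O_h=B_C(h,2)$. Hubs are more than $4$ apart, so the following is immediate.

\begin{fact}\label{fact:hubs}
The sets $O_h$ are pairwise disjoint, and each has at least $L$ clients. Every dense client is within distance $4$ of a hub. Every hub other than a root is within distance $10$ of its parent.
\end{fact}

A client is a \emph{core} client if it is dense or lies in some $O_h$. Each core client $u$ gets a hub $\home(u)$. If $u\in O_h$, then $\home(u)=h$. Otherwise $\home(u)$ is any hub within distance $4$ of $u$.

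\begin{claim}\label{clm:sep}
If two core clients are within distance $4$ of each other, their homes are in the same tree.
\end{claim}

\begin{proof}
Consider a root, and let $H_0$ be the set of hubs chosen before it. By the selection rule,
\begin{equation}\label{eq:gap}
\text{every dense client $w$ has } d(w,H_0)\le 4 \text{ or } d(w,H_0)>10 .
\end{equation}
Hubs outside $H_0$ are dense and more than $4$ away from $H_0$. Hence they are more than $10$ away, and none of them has a parent in $H_0$. So each tree is complete before the next one starts.

Now let $u,u'$ be core clients with $d(u,u')\le4$. Suppose that $h'=\home(u')$ is in a later tree than $\home(u)$. Let $H_0$ be the set of hubs chosen before the root of the tree of $h'$. Then $d(h',H_0)>10$, while $d(u',H_0)\le d(u',u)+d(u,\home(u))\le 8$. Therefore $u'\notin O_{h'}$, so $u'$ is dense. By~\eqref{eq:gap}, $d(u',H_0)\le 4$. This gives $d(h',H_0)\le 8$, a contradiction.
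\end{proof}

Algorithm~\ref{alg:inst} takes the scores $z$ and builds the instance $\cJ_z$. Its first loop groups the clients outside the core around \emph{representatives}. A representative near the core is \emph{attached}, and its group is given a home. The group of a \emph{free} representative is a bundle by itself. The second loop cuts the clients that have homes into bundles.

\begin{algorithm}[ht]
\caption{Construction of the bundles}\label{alg:inst}
\begin{algorithmic}[1]
\Require the hub forest, the homes of the core clients, and scores $z\in\R^C$
\State $U\gets$ the clients outside the core; \quad $\reps\gets\emptyset$
\While{$U\neq\emptyset$}
  \State choose $v\in U$ with the largest $z(v)$, and add it to $\reps$ \label{ln:greedy}
  \State $\chld(v)\gets B_C(v,2)\cap U$; \quad $U\gets U\setminus\chld(v)$
  \If{some core client $u$ has $d(u,v)\le 2$} \Comment{$v$ is attached}
    \State fix one such $u$, and give every client of $\chld(v)$ the home $\home(u)$
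  \Else \Comment{$v$ is free}
    \State make $\chld(v)$ a bundle
  \EndIf
\EndWhile
\For{each hub $h$, children before parents}
  \State $W_h\gets\{u:\home(u)=h\}\ \cup\ \bigcup_{g\text{ child of }h}R_g$
  \State $R_h\gets$ any $(|W_h| \bmod L)$ clients of $O_h$ \label{ln:rem}
  \State split $W_h\setminus R_h$ into \emph{full} bundles of exactly $L$ clients \label{ln:full}
  \State {\bf if} $h$ is a root and $R_h\ne\emptyset$, make $R_h$ a \emph{short} bundle \label{ln:short}
\EndFor
\end{algorithmic}
\end{algorithm}

Line~\ref{ln:rem} is possible because $O_h\subseteq W_h$ and $|O_h|\ge L$. We say that the bundles of Lines~\ref{ln:full} and~\ref{ln:short} are \emph{formed at} $h$. The \emph{pool} of a tree is the set of clients whose homes are in that tree. For a pool $P$, let $F_P$ be the set of facilities within distance $1$ of a core client of $P$ or of a representative in $P$.

The instance $\cJ_z$ uses the bundles above, with $\val(B)=|B|$. It has two kinds of edges.
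\begin{itemize}
\item A bundle $B\subseteq P$ formed at $h$ is adjacent to every $f\in F_P$ with $d(f,h)\le 13$.
\item The bundle $\chld(v)$ of a free representative $v$ is adjacent to every $f\in B_F(v,1)$.
\end{itemize}

\begin{fact}\label{fact:reps}
The sets $\chld(v)$ partition the clients outside the core, and the bundles partition $C$. Representatives are more than $2$ apart. Each representative $v$ has $|B_C(v,2)|<L$, because it is not dense.
\end{fact}

\begin{claim}\label{clm:where}
A client in $O_h$ lies in a bundle formed at $h$ or at the parent of $h$. Every other client with home $h$ lies in a bundle formed at $h$. All clients of a bundle formed at $h$ are within distance $12$ of $h$.
\end{claim}

\begin{proof}
A hub $h$ passes only clients of $O_h$ to its parent. The sets $O_h$ are disjoint, so no client is passed twice. This proves the first two statements.

A core client is within $4$ of its home. So an attached representative $v$ is within $6$ of its home, and the clients of $\chld(v)$ are within $8$. A client passed to $h$ by a child $g$ lies in $O_g$, so it is within $2+10$ of $h$.
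\end{proof}

\begin{claim}\label{clm:disj}
The sets $F_P$ for pools $P$, and the sets $B_F(v,1)$ for free representatives $v$, are pairwise disjoint. Consequently $\cJ_z$ is flat.
\end{claim}

\begin{proof}
Suppose a facility is within distance $1$ of two distinct clients $u$ and $v$, each a core client or a representative. Then $d(u,v)\le2$. We show that $u$ and $v$ lie in the same pool.

They cannot both be representatives, by Fact~\ref{fact:reps}. If both are core clients, we apply Claim~\ref{clm:sep}. Otherwise, say $u$ is a core client and $v$ is a representative. Then $v$ is attached, and it received the home of a core client $u'$ with $d(u',v)\le 2$. Since $d(u,u')\le 4$, Claim~\ref{clm:sep} applies again.

It follows that the bundles of a connected component all lie in one pool, or consist of a single set $\chld(v)$. A pool has at most one bundle whose size is not $L$.
\end{proof}

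\begin{lemma}\label{lem:round}
A feasible matching of value $s$ in $\cJ_z$ yields a service plan of radius at most $25$ that serves $s$ clients.
\end{lemma}

\begin{proof}
Open the matched facilities, and let each serve its bundle. The open set is in $\cF$. The bundles are disjoint and have size at most $L$. For a bundle formed at a hub, the service distance is at most $13+12$ by Claim~\ref{clm:where}. For the bundle of a free representative, it is at most $1+2$.
\end{proof}

\subsection{The Value of the Matching}\label{sec:lb}

Define weights $\lambda_z\in\mathbb{Z}^C$ by
\[
\lambda_z(u)=\begin{cases}
1 & \text{if $u$ is a core client,}\\
|\chld(u)| & \text{if $u\in\reps$,}\\
0 & \text{otherwise.}
\end{cases}
\]
For $T\subseteq C$, write $\lambda_z(T)=\sum_{u\in T}\lambda_z(u)$. Throughout this subsection, fix a service plan $(S,T,\sigma)$ of radius at most $1$. Our aim is to prove that $\opt(\cJ_z)\ge\lambda_z(T)$.

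We first replace $\sigma$ by another partial assignment $\sigma'$. For a core client $u\in T$, let $\sigma'(u)=\sigma(u)$. For a representative $v\in T$, let $\sigma'(u)=\sigma(v)$ for all $u\in\chld(v)$. All other clients are unassigned. Thus $\sigma'$ assigns exactly $\lambda_z(T)$ clients.

\begin{claim}\label{clm:sigma}
The map $\sigma'$ sends at most $L$ clients to each facility. If $\sigma'(u)=f$, then $f$ is adjacent in $\cJ_z$ to the bundle containing $u$.
\end{claim}

\begin{proof}
If $\sigma$ sends no representative to $f$, then the clients of $f$ under $\sigma'$ are among its clients under $\sigma$. Otherwise $\sigma$ sends exactly one representative $v$ to $f$, because representatives are more than $2$ apart. The clients of $f$ under $\sigma'$ then lie in $B_C(f,1)\cup\chld(v)\subseteq B_C(v,2)$. This ball has fewer than $L$ clients.

For the second statement, suppose first that $u$ is a core client of a pool $P$, in a bundle formed at $h$. Then $d(f,u)\le1$, so $f\in F_P$, and $d(f,h)\le 13$ by Claim~\ref{clm:where}. Now suppose that $u\in\chld(v)$, so that $f\in B_F(v,1)$. If $v$ is free, the edge exists by definition. If $v$ is attached and lies in the pool $P$, then $f\in F_P$. The bundle of $u$ is formed at $\home(v)$ by Claim~\ref{clm:where}, and $d(f,\home(v))\le 7$.
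\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:pool}
Let $P$ be a pool, and suppose that $\sigma'$ assigns $s$ of its clients. Then $\cJ_z$ has a matching of value at least $s$ between $S\cap F_P$ and the bundles of $P$.
\end{lemma}

\begin{proof}
Write $|P|=tL+r$ with $0\le r<L$. The pool has $t$ full bundles, and its other $r$ clients form the set $R_h$ of its root $h$. Let $G$ be the subgraph induced by $S\cap F_P$ and the bundles of $P$. Neighborhoods below are taken in $G$. Let $\nu$ be the maximum size of a matching in $G$ that uses only full bundles. Such a matching has value $\nu L$, so we are done if $s\le\nu L$.

\smallskip\noindent
\emph{Case 1: $\nu=t$.} We may assume that $s>tL$. By Claim~\ref{clm:sigma}, each of the $s$ assigned clients gives an edge of $G$, from its facility to its bundle. Each vertex of $G$ is an endpoint of this edge for at most $L$ clients. So every vertex cover has size at least $s/L>t$. By K\H{o}nig's theorem, $G$ has a matching of size $t+1$. It covers all bundles of $P$ and has value $|P|\ge s$.

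\smallskip\noindent
\emph{Case 2: $\nu<t$.} We show that $s\le\nu L$. By the deficiency form of Hall's theorem, there is a set $\cD$ of full bundles with
\[
\nu=t-|\cD|+|N(\cD)|.
\]
As $\nu<t$, the set $\cD$ is nonempty. Among the hubs at which a bundle of $\cD$ is formed, let $h$ be one of least depth in the tree. Define
\[
Z=\begin{cases}
R_h & \text{if $h$ is the root,}\\
O_p & \text{if $h$ has a parent $p$.}
\end{cases}
\]
The set $Z\subseteq P$ has three properties.
\begin{enumerate}
\item[(i)] $|Z|\ge r$. In the first case $|Z|=r$, and in the second $|Z|\ge L$.
\item[(ii)] $Z$ meets no bundle of $\cD$. In the first case, $Z$ meets no full bundle. In the second, its clients lie in bundles formed at $p$ or at the parent of $p$, by Claim~\ref{clm:where}. These hubs have smaller depth than $h$.
\item[(iii)] If $u\in Z$ and $\sigma'(u)=f$, then $f\in N(\cD)$. Indeed, $u$ is a core client of $P$, so $d(f,u)\le 1$ and $f\in S\cap F_P$. Also $d(u,h)\le 2+10$. Hence $d(f,h)\le 13$, and $f$ is adjacent to every bundle formed at $h$.
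\end{enumerate}
Now we count the assigned clients of $P$. At most $L\,|N(\cD)|$ of them are assigned to $N(\cD)$. Each of the others lies outside the bundles of $\cD$, by Claim~\ref{clm:sigma}, and outside $Z$, by (iii). Using (ii) and then (i),
\[
s\ \le\ L\,|N(\cD)|+\bigl(tL+r-L\,|\cD|-|Z|\bigr)\ \le\ L\,\bigl(t-|\cD|+|N(\cD)|\bigr)\ =\ \nu L. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:value}
For every $z\in\R^C$ and every service plan $(S,T,\sigma)$ of radius at most $1$, we have $\opt(\cJ_z)\ge\lambda_z(T)$.
\end{lemma}

\begin{proof}
For each pool, take the matching of Lemma~\ref{lem:pool}. For each free representative $v\in T$, take the edge between $\sigma(v)$ and $\chld(v)$. By Claim~\ref{clm:disj}, all these edges together form a matching. Its facilities are a subset of $S$, so it is feasible. Its value is at least the number of clients assigned by $\sigma'$, which is $\lambda_z(T)$.
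\end{proof}

\subsection{Rounding or Cutting}\label{sec:cut}

If $\opt(\cJ_z)\ge m$, Lemma~\ref{lem:round} finishes the job. Otherwise we obtain a hyperplane that separates $z$ from all sets of served clients that we are looking for. This is the inequality of~\cite{CN18}, extended by weight $1$ on the core. Let $\chi_T$ denote the indicator vector of $T$, and put $a_z=\chi_C-\lambda_z$.

\begin{lemma}\label{lem:cut}
For every $z\in\R^C$, we have $\langle a_z,z\rangle\le0$ and $\|a_z\|^2\le n^2$. If $\opt(\cJ_z)<m$, then $\langle a_z,\chi_T\rangle\ge1$ for every service plan $(S,T,\sigma)$ of radius at most $1$ with $|T|\ge m$.
\end{lemma}

\begin{proof}
The vector $a_z$ is $0$ on the core, $1-|\chld(v)|$ at each representative $v$, and $1$ elsewhere. By the choice in Line~\ref{ln:greedy} of Algorithm~\ref{alg:inst},
\[
\langle a_z,z\rangle=\sum_{v\in\reps}\ \sum_{u\in\chld(v)}\bigl(z(u)-z(v)\bigr)\le 0 .
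\]
Moreover $\|a_z\|^2=\sum_{v\in\reps}|\chld(v)|\,(|\chld(v)|-1)\le n^2$. Finally, suppose that $\opt(\cJ_z)<m$. Values are integers, so Lemma~\ref{lem:value} gives $\lambda_z(T)\le m-1$. Hence $\langle a_z,\chi_T\rangle=|T|-\lambda_z(T)\ge1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
For each guess $\tau$, start with $z=0$ and run at most $n^3+1$ rounds. In a round, build $\cJ_z$ and solve it with $\cA$. This is allowed, since $\cJ_z$ is flat and its values sum to $n$. If $\opt(\cJ_z)\ge m$, return the plan of Lemma~\ref{lem:round} and stop. Otherwise the round fails, and we replace $z$ by $z+a_z$.

Suppose that $\tau\ge\opt(\cI)$, and let $T$ be the set of clients served by an optimal plan. We apply Novikoff's argument~\cite{Nov62}. By Lemma~\ref{lem:cut}, a failed round increases $\langle z,\chi_T\rangle$ by at least $1$. It increases $\|z\|^2$ by $2\langle a_z,z\rangle+\|a_z\|^2\le n^2$. After $j$ failed rounds, therefore,
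\[
j\ \le\ \langle z,\chi_T\rangle\ \le\ \|z\|\,\|\chi_T\|\ \le\ \sqrt{j\,n^3}.
\]
So $j\le n^3$, and some round succeeds.

The algorithm thus stops at a guess $\tau\le\opt(\cI)$. It returns a plan that serves at least $m$ clients within radius $25\tau$ in the original metric. There are at most $|F|\,n\,(n^3+1)$ rounds in all, and the scores are integers of polynomial magnitude.
\end{proof}

\section{Applications and Extensions}\label{sec:app}

We now solve $\fbm$ for the families listed in the introduction. All instances in this section have values that sum to $n$.

\medskip\noindent
{\bf A Knapsack Constraint.}
Here $\cF=\{S\subseteq F: w(S)\le K\}$, for nonnegative rational costs $w$ and a budget $K$, all written in binary.

\begin{theorem}\label{thm:knap}
The knapsack supplier problem with uniform hard capacities and outliers has a deterministic polynomial time $25$-approximation.
\end{theorem}

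\begin{proof}
By Theorem~\ref{thm:main}, it suffices to solve flat instances. Consider a connected component that contains a bundle. Mark one of its bundles so that all unmarked ones have the same value. The value of a matching in this component depends only on two numbers: the number $j$ of unmarked bundles that it covers, and the number $b\in\{0,1\}$ of marked ones.

For each pair $(j,b)$, we find a cheapest such matching by a minimum cost flow. A source has an arc of cost $w(f)$ to each facility $f$. Each facility has arcs to its adjacent bundles. The unmarked bundles have arcs to a sink of demand $j$, and the marked bundle has an arc to a sink of demand $b$. All arcs have capacity $1$, and all costs not yet specified are $0$. The integral flows are exactly the matchings in question.

We thus know the least cost $c_i(s)$ of a matching of value $s$ in component $i$, for each $s\in\{0,\dots,n\}$; it is $\infty$ if there is none. Let $D_i(s)$ be the least cost of a matching of value $s$ in the first $i$ components. Then $D_1=c_1$ and
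\[
D_i(s)=\min_{0\le s'\le s}\ \bigl(D_{i-1}(s-s')+c_i(s')\bigr).
\]
The optimum is the largest $s$ whose entry in the last table is at most $K$. A matching of this value is recovered by tracing back.
\end{proof}

\noindent
{\bf A Matroid Constraint.}
Here $\cF$ is the family of independent sets of a matroid $M$ on $F$, given by an independence oracle.

\begin{theorem}\label{thm:mat}
The matroid supplier problem with uniform hard capacities and outliers has a deterministic polynomial time $25$-approximation.
\end{theorem}

\begin{proof}
Define two matroids on the edge set $E$. In $M_1$, a set of edges is independent if its facility endpoints are distinct and independent in $M$. This matroid arises from $M$ by replacing each facility with one parallel copy for each incident edge. In the partition matroid $M_2$, a set of edges is independent if its bundle endpoints are distinct.

The feasible matchings are exactly the common independent sets of $M_1$ and $M_2$. Give each edge the value of its bundle. A common independent set of maximum value can be found in polynomial time (see~\cite{Sch03}). Now apply Theorem~\ref{thm:main}.
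\end{proof}

\noindent
{\bf Several Knapsack Constraints.}
Here $\cF=\{S\subseteq F: w_i(S)\le K_i \text{ for } i=1,\dots,\ell\}$. The number $\ell$ is a constant, and the costs are polynomially bounded nonnegative integers.

We use the exact matching algorithm of Mulmuley, Vazirani and Vazirani~\cite{MVV87}, in its usual weighted form. Its input is a graph with polynomially bounded nonnegative integer edge weights, and a target. It runs in randomized polynomial time. If there is a perfect matching whose weight equals the target, it finds one with high probability.

\begin{theorem}\label{thm:multi}
For a constant number of knapsack constraints with polynomially bounded costs, the supplier problem with uniform hard capacities and outliers has a randomized polynomial time $25$-approximation.
\end{theorem}

\begin{proof}
Add $|\cB|$ dummy facilities and $|F|$ dummy bundles. Join each dummy to the whole opposite side by edges of weight $0$. Every matching of the original graph now extends to a perfect matching.

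Let $Q=1+\max\{n,w_1(F),\dots,w_\ell(F)\}$. Give each original edge $(f,B)$ the weight $\val(B)+\sum_{i=1}^{\ell}Q^i\,w_i(f)$. In base $Q$, the digits of the weight of a perfect matching are the value and the $\ell$ costs of its original edges. There are only $Q^{\ell+1}$ possible weights. We try all those that respect the budgets, and keep the most valuable matching found. Repetition makes the error probability small enough for a union bound over the calls made in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Serving Every Client}

When $m=n$, no search for scores is needed. We have $\lambda_z(C)=n$ for every $z$. So for a correct guess, Lemma~\ref{lem:value} shows that $\cJ_0$ has a feasible matching that covers all bundles. It is enough to find such a matching, and this can be done for a matroid and a knapsack together.

\begin{theorem}\label{thm:both}
With one matroid constraint, one knapsack constraint and no outliers, the supplier problem with uniform hard capacities has a deterministic polynomial time $25$-approximation.
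\end{theorem}

\begin{proof}
For each guess, in increasing order, build $\cJ_0$ and the matroids $M_1,M_2$ from the proof of Theorem~\ref{thm:mat}. Give each edge the cost of its facility. By weighted matroid intersection, find a cheapest common independent set of size $|\cB|$, if there is one. If it is within the budget, return the plan of Lemma~\ref{lem:round}. By the discussion above, this happens no later than the guess $\opt(\cI)$.
\end{proof}

\subsection{Approximate Solvers}

An approximate solver for $\fbm$ costs us clients, but does not affect the radius or the constraints.

\begin{theorem}\label{thm:apx}
Let $0<\rho\le1$. Suppose that the algorithm $\cA$ of Theorem~\ref{thm:main} only returns a feasible matching of value at least $\rho\,\opt(\cJ)$. Then, with the same number of calls, we can find a service plan of radius at most $25\,\opt(\cI)$ that serves at least $\rho m$ clients.
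\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, stop as soon as $\cA$ returns a matching of value at least $\rho m$. A failed round still implies $\opt(\cJ_z)<m$. This is all that the bound on the number of rounds uses.
\end{proof}

Berger et al.~\cite{BBGS11} give a polynomial time approximation scheme for finding a maximum value common independent set of two matroids under one budget, which is never exceeded. Applying it to $M_1$ and $M_2$ gives the following consequence of Theorem~\ref{thm:apx}.

\begin{theorem}\label{thm:bothout}
Fix $\eps>0$. With one matroid constraint and one knapsack constraint, a service plan of radius at most $25\,\opt(\cI)$ that serves at least $(1-\eps)m$ clients can be found in polynomial time.
\end{theorem}

\end{document}
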